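\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Ol}{\mathcal{O}}

\begin{document}
\title{A short proof of the gradient estimate for harmonic functions with common zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mangoubi proved that if $u,v$ are harmonic in a disk and have a common
zero set $Z$, then $u/v$ is smooth and $\nabla\log|u/v|$ obeys an interior
bound determined by $Z$. We prove this in about a page. Near a point
of $Z$, the function $|u/v|$ is a positive harmonic function of four
variables composed with a map independent of $u$, so the classical
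gradient estimate applies. A separate argument gives a short proof of
Logunov and Malinnikova's extension to all dimensions.
\end{abstract}

\section{Introduction}
\subsection{Background and statement}
Let $H$ be positive and harmonic in the ball $\{|X|<\rho\}\subset\Rb^n$. Then
\begin{equation}
\label{eqn:classical}
|\nabla\log H(X)|\leq\frac{n}{\rho-|X|}\ .
\end{equation}
Indeed, by the mean value property and the divergence theorem, $\nabla H(X)$
is $n/r$ times the average of $H\nu$ over the sphere of radius $r<\rho-|X|$
about $X$, where $\nu$ is the outer unit normal. Its length is therefore at
most $nH(X)/r$.

Mangoubi~\cite{Man} found a version of~\eqref{eqn:classical} for functions
which change sign. Write $B_r=\{|z|<r\}\subset\Cb$. For $Z\subsetneq B_2$,
denote by $\Fl(Z)$ the family of real harmonic functions in $B_2$ whose
zero set is exactly $Z$.

\begin{theorem}[Mangoubi]
\label{thm:main}
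If $u,v\in\Fl(Z)$, then $u/v$ has a smooth extension to $B_2$ without zeros, and
$$\big|\nabla\log|u/v|\big|\leq C_Z\quad\mbox{in } B_1\ ,$$
where $C_Z$ depends on $Z$ alone.
\end{theorem}

There are two proofs in~\cite{Man}. One applies the maximum principle to a
Bochner type inequality. The other, due to Sodin and the shortest we know of,
estimates the Poisson kernel of a sector. In addition to these estimates,
\cite{Man} uses a division lemma to show that $u/v$ is smooth, and a
comparison of orders of vanishing to show that it has no zeros.
In this note all three assertions are read off from a single formula, and the
only inequality needed is~\eqref{eqn:classical}.

\subsection{Two questions}
Both questions raised in~\cite{Man} have been answered by Logunov and
Malinnikova.
\vspace{.8ex}

\noindent\textbf{Dependence on the zero set.}
They showed in~\cite{LM2} that $C_Z$ can be bounded in terms of the number of
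components of $B_2\setminus Z$. We do not reprove this refinement.
\vspace{.8ex}

\noindent\textbf{Higher dimensions.}
They proved the following, first for $n=3$ in~\cite{LM1} and then in general
in~\cite{LM2}.

\begin{theorem}[Logunov--Malinnikova]
\label{thm:all-dim}
Theorem~\ref{thm:main} holds for the balls $B_1\subset B_2$ of $\Rb^n$, for
every $n\geq2$.
\end{theorem}

Equations with variable coefficients are treated in~\cite{LL, TTV, Vit}.

\subsection{Idea of proof}
Near a point of $Z$ write $v=\Im V$ with $V$ holomorphic. Every $u\in\Fl(Z)$
then has the form $h\circ V$, where $h(x,y)$ is harmonic and odd in $y$. So
$u/v$ is the pullback of $h/y$. Rotating $h/y$ about the $x$-axis in $\Rb^4$
produces a harmonic function of one sign in a full ball. The zero set has
now disappeared from the problem, and~\eqref{eqn:classical} with $n=4$
finishes the proof.

The ingredients have a history. The local coordinate and the covering
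argument are those of~\cite[\S7]{Man}. The factorization $u=h\circ V$ is
in~\cite[\S2.2]{LM2}, where it is used after a Harnack inequality for $u/v$ has
been proved by other means. The same change of variables appears
in~\cite{TTV}. Dividing by $y$ and adding two dimensions is a classical
device of potential theory in a half-space, see Weinstein~\cite{Wei} and
Kuran~\cite{Kur}. Our observation is that together they leave nothing to
estimate.

We also include a proof of Theorem~\ref{thm:all-dim}, since the argument above
is confined to the plane. It is longer than the planar proof and independent
of it. It keeps the scheme of~\cite{LM2}, compactness plus division, but
obtains compactness from one integral identity in place of Harnack chains
and \L ojasiewicz exponents.

\subsection{Organization of the paper}
Sections~\ref{sec:four} and~\ref{sec:proof} contain the complete proof of
Theorem~\ref{thm:main}. Section~\ref{sec:examples} has two examples concerning
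the constants. Theorem~\ref{thm:all-dim} is proved in Section~\ref{sec:all-dim}.

\section{A harmonic function of four variables}
\label{sec:four}
\begin{lemma}
\label{lem:four}
Let $h(x,y)$ be harmonic in $B_\rho$, odd in $y$, and positive for $y>0$.
Then $h/y$ extends to a smooth positive function $\vphi$ in $B_\rho$, and
$$|\nabla\log\vphi(\zeta)|\leq\frac{4}{\rho-|\zeta|}\ .$$
\end{lemma}
\begin{proof}
For $(x,Y)\in\Rb\times\Rb^3$ with $x^2+|Y|^2<\rho^2$ put
$$H(x,Y)=\int_{S^2}h_y\big(x,\langle Y,\omega\rangle\big)\,d\sigma(\omega)\ ,$$
where $h_y=\partial h/\partial y$ and $\sigma$ is the normalized area measure.
Since $h_y$ is harmonic and $|\omega|=1$, the integrand is harmonic in $(x,Y)$.
Hence so is $H$. For $Y\neq0$, Archimedes' theorem says that
$\langle Y,\omega\rangle$ is uniformly distributed on $[-|Y|,|Y|]$, so
$$H(x,Y)=\frac{1}{2|Y|}\int_{-|Y|}^{|Y|}h_y(x,t)\,dt=\frac{h(x,|Y|)}{|Y|}>0\ .$$
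By the mean value property $H$ is positive on the axis $Y=0$ as well.
Take $\vphi(x,y)=H(x,y,0,0)$ and apply~\eqref{eqn:classical} with $n=4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Fix $v\in\Fl(Z)$. It suffices to find, for each $p\in B_2$, a neighborhood
$N_p$ and a constant $C_p$ such that for all $u\in\Fl(Z)$ the quotient $u/v$ is
smooth and has no zeros in $N_p$, and $\big|\nabla\log|u/v|\big|\leq C_p$ there.
Indeed, finitely many $N_p$ cover $\overline{B}_1$, and an arbitrary pair is
handled by writing $u_1/u_2=(u_1/v)/(u_2/v)$.

If $p\notin Z$, apply~\eqref{eqn:classical} to $|u|$ and $|v|$ in a disk about
$p$ which misses $Z$.

If $p\in Z$, write $v=\Im V$, where $V$ is holomorphic and has a zero of order
$k\geq1$ at $p$. Then $V=w^k$ for a conformal coordinate $w=re^{i\theta}$ which
maps a neighborhood $N$ of $p$ onto a disk $\{|w|<R\}$. In $N$ expand
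$$u=\sum_{j\geq0}r^j(a_j\sin j\theta+b_j\cos j\theta)\ .$$
Like $v$, the function $u$ vanishes on the rays $\theta=0$ and $\theta=\pi/k$.
The first ray gives $b_j=0$ for all $j$. The second then gives $a_j=0$ unless
$k$ divides $j$. Thus
$$u=h\circ V,\qquad h(\zeta)=\sum_{m\geq1}a_{mk}\Im\zeta^m,\qquad
|\zeta|<\rho:=R^k\ .$$
The function $h$ is harmonic and odd in $\Im\zeta$. It has no zeros off the
real axis, because $V(N)=B_\rho$ and $u\neq0$ wherever $\Im V\neq0$.
So Lemma~\ref{lem:four} applies to $h$ or to $-h$. We conclude that
$u/v=\pm\vphi\circ V$ is smooth and has no zeros in $N$, and that
\begin{equation}
\label{eqn:local}
\big|\nabla\log|u/v|\big|\leq\frac{4|V'|}{\rho-|V|}\quad\mbox{in } N\ .
\end{equation}
The right hand side does not involve $u$ and is bounded near $p$.
\qed

\section{Examples}
\label{sec:examples}
\begin{enumerate}
\item Let $Z=\{\Im z^k=0\}\cap B_2$ with $k\geq1$. We may take $V=z^k$, $N=B_2$
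and $\rho=2^k$. For all $u\in\Fl(Z)$, inequality~\eqref{eqn:local} gives
$$\Big|\nabla\log\Big|\frac{u}{\Im z^k}\Big|\Big|\leq\frac{4k}{2^k-1}\leq4
\quad\mbox{in } B_1\ .$$
The bound stated in~\cite{Man} for this case grows linearly with $k$.

\item Let $\rho=1$ and $h(\zeta)=\Im\big(\zeta/(1-\zeta)^2\big)$. Then
$\vphi(\zeta)=(1-|\zeta|^2)/|1-\zeta|^4$, and $H$ is the Poisson kernel of the
unit ball of $\Rb^4$. Here $|\nabla\log\vphi(0)|=4$, so the constant in
Lemma~\ref{lem:four} is best possible.
\end{enumerate}

\section{A second proof, valid in all dimensions}
\label{sec:all-dim}
In this section $B_r$ is a ball in $\Rb^n$. We use two classical properties of
harmonic functions~\cite[Ch.~5]{ABR}. A harmonic function in $B_2$ is a locally
uniformly convergent sum of homogeneous harmonic polynomials. A homogeneous
harmonic polynomial is orthogonal, on spheres about $0$, to all polynomials of
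lower degree.

\subsection{Compactness}
Bounds of the following kind are proved by chain constructions in~\cite{LM2}
and~\cite{LL}. We use instead the classical fact that a dilation can be moved
from one harmonic factor of an integral to the other.

\begin{lemma}
\label{lem:growth}
Let $v\not\equiv0$ be harmonic in $B_2$. There is $C_v$ such that every harmonic
function $u$ in $B_2$ with $uv\geq0$ satisfies
$$\sup_{B_{5/4}}|u|\leq C_v\sup_{B_1}|u|\ .$$
\end{lemma}
\begin{proof}
Constants below depend only on $v$, and we may assume $u\not\equiv0$.
Let $B=B_{4/3}$, and let $u_j,v_j$ be the homogeneous parts of degree $j$ of
$u,v$. By orthogonality, and since $v$ is bounded in $B_{16/9}$,
\begin{equation}
\label{eqn:dilation}
\int_B|uv|=\sum_j\int_Bu_jv_j
=\int_Bu\big(\tfrac34x\big)\,v\big(\tfrac43x\big)\,dx\leq C\sup_{B_1}|u|\ .
\end{equation}

It remains to bound the left hand side from below. As $v$ is analytic and
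$\overline{B}$ is compact, there is $K$ with
$\sum_{|\alpha|\leq K}|\partial^\alpha v|\geq c>0$ on $\overline{B}$.
Put $m=n+K$. The Cauchy estimates give $\int_{B(x,t)}|v|\geq c't^m$ for every
ball $B(x,t)\subset B$.

Let $d(x)=\frac43-|x|$, let $x_0$ maximize $d^m|u|$ on $\overline{B}$, and put
$d_0=d(x_0)>0$. Then $|u|\leq2^m|u(x_0)|$ in $B(x_0,d_0/2)$. By the Cauchy
estimates again, $|u|\geq|u(x_0)|/2$ in $B(x_0,\eps d_0)$ for some
$\eps=\eps(n,m)\in(0,\frac12)$. Hence
$$\int_B|uv|\geq\tfrac12c'\eps^md_0^m|u(x_0)|
\geq\tfrac12c'(\eps/12)^m\sup_{B_{5/4}}|u|\ .$$
Combine this with~\eqref{eqn:dilation}.
\end{proof}

\subsection{Division}
The next lemma is from~\cite{LM1}, and its polynomial case goes back to
Murdoch~\cite{Mur}. The first step of the proof below is the argument of Brelot
and Choquet~\cite{BC}.

We need the basic facts about the ring $\Ol_n$ of real analytic germs at
$0\in\Rb^n$, for which see~\cite{Rui}. It has unique factorization. After a
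rotation, a nonzero non-unit is a unit times a Weierstrass polynomial $b$, that
is, a monic element of $\Ol_{n-1}[t]$ with $b(0,t)=t^{\deg b}$, where
$x=(x',t)$. Every germ is congruent modulo $b$ to an element of $\Ol_{n-1}[t]$
of degree less than $\deg b$.

\begin{lemma}
\label{lem:division}
Let $v\not\equiv0$ be harmonic in a ball, and let $u$ be real analytic there
and vanish wherever $v$ does. Then $u/v$ extends to a real analytic function.
\end{lemma}
\begin{proof}
We work with germs at a zero of $v$, taken to be $0$.

First, no non-unit factor $b$ of $v$ is nonnegative near $0$. Suppose $v=bg$
with $b\geq0$, and denote lowest homogeneous parts by a star. Then
$v_*=b_*g_*$ is harmonic, $b_*\geq0$ and $\deg g_*<\deg v_*$. This gives the
contradiction
$$0=\int_{S^{n-1}}v_*g_*=\int_{S^{n-1}}b_*g_*^2>0\ .$$
In particular $v$ has no repeated factor. So it is enough to show that each
irreducible factor $b$ of $v$ divides $u$.

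We may take $b$ to be a Weierstrass polynomial. Write $u=qb+P$ with
$P\in\Ol_{n-1}[t]$ and $\deg P<\deg b$, and suppose $P\neq0$. By Gauss' lemma
$b$ is irreducible over the fraction field of $\Ol_{n-1}$, so it is prime to
$P$ there. Clearing denominators, we get
$$\alpha b+\beta P=\gamma(x'),\qquad \alpha,\beta\in\Ol_{n-1}[t],\quad
0\neq\gamma\in\Ol_{n-1}\ .$$
Choose a cylinder $\{|x'|<\eps,\ |t|\leq\delta\}$ on which these identities
hold and $b(x',\delta)>0$. At a zero of $b$ the functions $v$, $u$, $P$ and
$\gamma$ all vanish. So $b>0$ on each vertical segment with $\gamma(x')\neq0$.
These segments are dense in the cylinder. Thus $b\geq0$ near $0$, contrary to
the first step.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all-dim}}
\noindent\textbf{The quotient.}
For $u,v\in\Fl(Z)$, Lemma~\ref{lem:division} shows that $u/v$ and $v/u$ are both
analytic. So $u/v$ is smooth and has no zeros.
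\vspace{1ex}

\noindent\textbf{The bound.}
As in Section~\ref{sec:proof} we may fix $v$. Suppose that
$\sup_{B_1}\big|\nabla\log|u_i/v|\big|\to\infty$ for some $u_i\in\Fl(Z)$.
Normalize so that $u_iv\geq0$ and $\sup_{B_1}|u_i|=1$. By
Lemma~\ref{lem:growth}, a subsequence converges locally uniformly in $B_{5/4}$
to a harmonic function $u\not\equiv0$. The limit vanishes on $Z\cap B_{5/4}$.
It has no other zeros, by $uv\geq0$ and the strong minimum principle. Using
Lemma~\ref{lem:division} in both directions again, we see that $u/v$ is smooth
and has no zeros in $B_{5/4}$.

Let $E$ be the Banach space of bounded harmonic functions in $B_{6/5}$ which
vanish on $Z\cap B_{6/5}$. By Lemma~\ref{lem:division}, division by $v$ maps $E$
linearly into $C^1(\overline{B}_1)$. Its graph is closed because $\{v\neq0\}$ is
dense, so it is continuous. Hence $u_i/v\to u/v$ in $C^1(\overline{B}_1)$ along
the subsequence. Since the limit has no zeros, $\nabla\log|u_i/v|$ stays bounded
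in $B_1$, a contradiction.
\qed

\end{document}
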